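\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmintro}{Theorem}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\trop{{\R^\flat}}
\def\Ker{{\rm Ker}}
\def\Frac{{\rm Frac}}

\begin{document}

\title[The Witt model and the thickening of the real numbers]
{The Witt model and the thickening of the real numbers: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Connes and Consani
which construct the universal thickening of $\R$ and determine it to first
order. The universal Witt model of the real tropical hyperfield is obtained
with no analysis of cancellations, because two among any three real numbers
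have the same sign. The presentation of $\Ker(\theta)/\Ker(\theta)^2$ is
obtained by recognizing the three entropy relations as the commutativity and
the associativity of a single addition law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper simplifies the proofs on which the universal thickening
$\R_\infty$ of A.~Connes and C.~Consani \cite{CC} rests. Their construction
imitates that of the rings of $p$-adic periods. It starts from O.~Viro's
hyperfield $\trop$ \cite{V}, which is the set $\R$ with its usual product and
the multivalued sum
\begin{equation}\label{hyper}
x\smile y=
\begin{cases}
\{x\} & \text{if $|x|>|y|$ or $x=y$,}\\
\{y\} & \text{if $|x|<|y|$,}\\
[-|x|,|x|] & \text{if $y=-x$,}
\end{cases}
\end{equation}
and goes on in two steps:
\begin{enumerate}
\item One lifts $\trop$ to a field $W$, its universal $W$-model
(Definition~\ref{model}).
\item One completes the $\Q$-algebra $R\subset W$ spanned by the
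Teichm\"uller lifts $[x]$ along the kernel of $\theta:R\to\R$,
$[x]\mapsto x$. The result is $\R_\infty$.
\end{enumerate}
The first step is \cite[Theorem 3.4]{CC}, which we regard as the main theorem
of that paper. Here $\tau_W(x)=[x]$, and $\rho_W$ records the sign and the
position of the leading term (Section~\ref{secwitt}).

\begin{thmintro}
The universal $W$-model of $\trop$ exists, and it is the field
$W=\Frac(\Q[\R_+^\times])$ with the maps $\rho_W$ and $\tau_W$. Moreover
$\rho_W$ identifies the quotient hyperfield $W/G$, $G=\rho_W^{-1}(1)$, with
$\trop$.
\end{thmintro}

In \cite{CC} the field $W$ is mapped to a field of meromorphic functions,
$\rho_W$ is expressed as a limit of odd roots, and the sum of $W/G$ is
computed by asymptotic estimates in three cases. In the multivalued case,
lifts are constructed for each possible value. In Section~\ref{secwitt} all of
this is replaced by a symmetry argument. Once the sum is written as a relation
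among three elements, one may assume that two of them are nonnegative, and
then nothing cancels. Describing a hyperfield by its null sums is standard
(cf.\ \cite{BB}). Quotient presentations of $\trop$ are also known through
Hahn series, within the classification of N.~Bowler and T.~Su
\cite[\S7]{BS} (cf.\ \cite{MS}). For the universal property we keep the
dominant term argument of \cite{CC}. We run it over $\Z$, so that the
characteristic and the rational coefficients need no separate discussion.

The companion result \cite[Theorem 4.5]{CC} describes the second step to first
order.

\begin{thmintro}
The real vector space $\Ker(\theta)/\Ker(\theta)^2$ has infinite dimension. It
is isomorphic to the real vector space $\Omega$ with generators
$\varepsilon(x)$, $x\in\R$, and relations
\begin{align*}
(A)\quad & \varepsilon(1-x)=\varepsilon(x),\\
(B)\quad & \varepsilon(x+y)=\varepsilon(y)
 +(1-y)\,\varepsilon\Big(\frac{x}{1-y}\Big)
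 +y\,\varepsilon\Big(-\frac xy\Big), && y\neq 0,1,\\
(C)\quad & x\,\varepsilon(1/x)=-\varepsilon(x), && x\neq 0.
\end{align*}
\end{thmintro}

The proof in \cite{CC} first shows that $\Omega$ maps onto
$\Ker(\theta)/\Ker(\theta)^2$, and then obtains injectivity by duality. A
linear form on $\Omega$ gives a cocycle, by a computation quoted from
M.~Kontsevich \cite{Ko}. The cocycle is split using the axiom of choice, the
primitive is made odd, and a further lemma turns it into a linear form on
$\Ker(\theta)/\Ker(\theta)^2$. In Section~\ref{secthick} we leave the cocycle
unsplit and use it to write down the ring $R/\Ker(\theta)^2$ itself. We
normalize it so that $(A)$, $(B)$, $(C)$ are, as they stand, the ring axioms
to be checked. The isomorphism and its inverse are then both explicit.

The tools of this second proof are not new. The link between the entropy
relations and cocycles is due to Kontsevich \cite{Ko} and J.-L.~Cathelineau
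\cite{Ca1,Ca2}, who also interprets them through extensions (see the accounts
in \cite{IK,U}). Twisting the sum on a product by a cocycle is a classical
device, applied to functional equations by B.~Jessen, J.~Karpf and A.~Thorup
\cite{JKT}. Our ring is a real analogue of the Witt vectors of length two,
which J.~Cuntz and C.~Deninger \cite[\S2]{CD} identify, for perfect rings of
characteristic $p$, with the corresponding quotient of a monoid ring. No
result of these papers is needed below.

Section~\ref{seccomplex} treats the complex hyperfield $\C^\flat$, and
Appendix~\ref{table} compares the proofs step by step. The analytic results of
\cite{CC}, on algebras of Laplace transforms and on oscillatory integrals, are
not considered here.

\section{The Witt model and the symmetry of null triples}\label{secwitt}

In this section we prove the first theorem. A \emph{homomorphism} from a field
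$K$ to $\trop$ is a multiplicative map $\rho$ which preserves $0$ and $1$ and
satisfies $\rho(a+b)\in\rho(a)\smile\rho(b)$. It vanishes only at $0$, and it
is odd because $0\in\rho(a)\smile\rho(-a)$. For a subgroup
$G\subset K^\times$, Krasner's quotient hyperfield $K/G$ is the set of orbits
$aG$ with the induced product, the sum of two orbits being the set of orbits
of the sums of their elements.

\begin{defn}[\cite{CC}]\label{model}
A $W$-model of $\trop$ consists of a field $K$, a homomorphism
$\rho:K\to\trop$ and a multiplicative map $\tau:\trop\to K$ with
$\rho\circ\tau={\rm id}$. It is universal if, for every $W$-model
$(K',\rho',\tau')$, exactly one field homomorphism $\alpha:K\to K'$ satisfies
$\alpha\circ\tau=\tau'$ and $\rho'\circ\alpha=\rho$.
\end{defn}

The next lemma shows that only sums of nonnegative elements have to be
examined.

\begin{lem}\label{signs}
Let $K$ be a field and $\rho:K\to\R$ a surjective, odd, multiplicative map
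such that
\begin{equation}\label{max}
\rho(a+b)=\max(\rho(a),\rho(b))\qquad\text{whenever }\rho(a),\rho(b)\geq0 .
\end{equation}
Then $\rho$ is a homomorphism to $\trop$, and it induces an isomorphism of
hyperfields $K/\rho^{-1}(1)\simeq\trop$.
\end{lem}

\begin{proof}
One has $\rho(0)=0$, $\rho(1)=1$, and the fibers of $\rho$ are the orbits of
$\rho^{-1}(1)$. Both assertions therefore follow from the equality of the sets
\[
N=\{(x,y,z)\mid -z\in x\smile y\},\qquad
N'=\{(\rho(a),\rho(b),\rho(c))\mid a+b+c=0\}.
\]
By \eqref{hyper}, $N$ consists of the permutations of the triples $(m,-m,t)$
with $|t|\leq m$. Thus $N$, like $N'$, is stable under permutations and under
an overall change of sign. Among three real numbers, two are $\geq0$ or two
are $\leq0$, so it suffices to compare $N$ and $N'$ on triples with
$x,y\geq0$. Such a triple lies in $N$ if and only if $z=-\max(x,y)$. By
\eqref{max} and surjectivity, the same is true for $N'$.
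\end{proof}

Let $R=\Q[\R_+^\times]$ be the group ring, with basis $[x]$, $x>0$. Put
$[0]=0$ and $[-x]=-[x]$. The \emph{leading term} of a nonzero element
$f=\sum_{x>0}a_x[x]$ is $a_m[m]$, where $m$ is the largest $x$ with
$a_x\neq0$. We set
\[
\rho_W(f)={\rm sign}(a_m)\,m,\qquad \rho_W(0)=0 .
\]
Leading terms multiply. Hence $R$ is a domain, and
$\rho_W(f/g)=\rho_W(f)/\rho_W(g)$ defines an odd multiplicative map on
$W=\Frac(R)$. It has the multiplicative section $\tau_W(x)=[x]$.

\begin{thm}\label{thmwitt}
$(i)$~$(W,\rho_W,\tau_W)$ is a $W$-model, and $\rho_W$ induces an isomorphism
of hyperfields $W/\rho_W^{-1}(1)\simeq\trop$.

$(ii)$~This $W$-model is universal.
\end{thm}

\begin{proof}
$(i)$~Condition \eqref{max} holds in $R$, since positive leading coefficients
cannot cancel. It extends to $W$ on multiplying by a common denominator $g$
with $\rho_W(g)>0$. Now apply Lemma~\ref{signs}.

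$(ii)$~Let $(K,\rho,\tau)$ be a $W$-model. Since $\tau$ is injective and
multiplicative, $\tau(0)=0$, $\tau(1)=1$ and $\tau(-1)=-1$. So there is a
unique ring homomorphism $\alpha:\Z[\R_+^\times]\to K$ with
$\alpha([x])=\tau(x)$ for all $x\in\R$. Let $f\in\Z[\R_+^\times]$ be nonzero.
Splitting each term $a_x[x]$ into $|a_x|$ copies of $[\pm x]$ gives
\[
f=[x_0]+\dots+[x_n],\qquad x_0=\rho_W(f),
\]
where each $x_i$ is equal to $x_0$ or has smaller absolute value. In either
case $x_0\smile x_i=\{x_0\}$. Adding one term at a time we get
\[
\rho(\alpha(f))=\rho\big(\tau(x_0)+\dots+\tau(x_n)\big)=x_0=\rho_W(f)\neq0 .
\]
Thus $\alpha$ is injective and extends uniquely to the field of fractions of
$\Z[\R_+^\times]$, which is $W$. The equality $\rho\circ\alpha=\rho_W$ extends
to $W$ by multiplicativity.
\end{proof}

\begin{rem}{\rm
Every homomorphism $K\to\trop$ satisfies \eqref{max}. Hence Lemma~\ref{signs}
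gives the quotient property for all $W$-models of $\trop$, and not only for
the universal one.}
\end{rem}

\section{The first order thickening of the field $\R$}\label{secthick}

In this section we prove the second theorem. We begin by attaching two
operations to a function.

\begin{defn}
Let $V$ be a real vector space and $h:\R\to V$ a map with $h(0)=h(1)=0$. Put
$c(x,y)=y\,h(-x/y)$ for $y\neq0$, and $c(x,0)=0$. We write $E(h)$ for the set
$\R\times V$ with the operations
\[
(x,u)+(y,v)=(x+y,\;u+v+c(x,y)),\qquad (x,u)(y,v)=(xy,\;xv+yu).
\]
\end{defn}

\begin{lem}\label{ring}
$E(h)$ is a commutative ring if and only if $h$ satisfies $(A)$, $(B)$, $(C)$.
It is then a $\Q$-algebra.
\end{lem}

\begin{proof}
The product is commutative and associative, with unit $(1,0)$. It distributes
over the sum because $c(tx,ty)=t\,c(x,y)$. Since $c(x,0)=c(0,x)=c(x,-x)=0$,
the element $(0,0)$ is neutral for the sum and $(-x,-u)$ is opposite to
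$(x,u)$. The remaining axioms are the commutativity and the associativity of
the sum:
\[
c(x,y)=c(y,x),\qquad c(x,y)+c(x+y,z)=c(y,z)+c(x,y+z).
\]
Both are homogeneous, and both hold trivially if a variable vanishes. So the
first has to be tested only on the pairs $(-x,1)$ with $x\neq0$. There it
reads $h(x)=-x\,h(1/x)$, which is $(C)$. The second has to be tested only on
the triples $(-x,-y,1)$ with $y\neq0$. There it reads
\[
-y\,h(-x/y)+h(x+y)=h(y)+c(-x,1-y).
\]
For $y\neq1$ this is $(B)$. For $y=1$ it is $h(1+x)=h(-x)$, which is $(A)$.

Finally, $(x,u)$ has the inverse $(1/x,-u/x^2)$ when $x\neq0$. In particular
the nonzero integers are invertible in $E(h)$.
\end{proof}

Let $\theta:R\to\R$ be the ring homomorphism with $\theta([x])=x$, and let
$I=\Ker(\theta)$. A real number $t$ acts on $I/I^2$ as multiplication by
$[t]$. We denote by $s(x)\in I/I^2$ the class of $1-[x]-[1-x]$, as in
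\cite{CC}. Clearly $s(0)=s(1)=0$. In $\Omega$ one has $\varepsilon(1)=0$ by
$(C)$, and then $\varepsilon(0)=0$ by $(A)$. Thus $E(s)$ and $E(\varepsilon)$
are defined, and $E(\varepsilon)$ is a $\Q$-algebra by Lemma~\ref{ring}.

\begin{thm}\label{thmthick}
$(i)$~The assignment $\varepsilon(x)\mapsto s(x)$ defines a linear isomorphism
$\sigma:\Omega\to I/I^2$, and $R/I^2\simeq E(\varepsilon)$ as rings.

$(ii)$~The classes in $I/I^2$ of the periods $\pi_p=[p]-p$, for $p$ prime, are
linearly independent over $\R$.
\end{thm}

\begin{proof}
$(i)$~By the definition of $s$, one has in $R/I^2$
\[
[x]+[y]=[x+y]+[y]\,s(-x/y),\qquad y\neq0 .
\]
Hence the bijection $E(s)\to R/I^2$, $(x,u)\mapsto[x]+u$, preserves sums, and
it clearly preserves products. So $E(s)$ is a commutative ring, and $s$
satisfies $(A)$, $(B)$, $(C)$ by Lemma~\ref{ring}. This defines $\sigma$,
together with a ring homomorphism
\[
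\gamma={\rm id}\times\sigma:\ E(\varepsilon)\to E(s)\simeq R/I^2 .
\]

In the other direction, the map $x\mapsto(x,0)\in E(\varepsilon)$ is
multiplicative and odd. It therefore gives a homomorphism of $\Q$-algebras
$R\to E(\varepsilon)$, $[x]\mapsto(x,0)$. Its first component is $\theta$, so
it sends $I$ into the square zero ideal $0\times\Omega$, and it induces
\[
\beta:\ R/I^2\to E(\varepsilon).
\]
The composite $\gamma\circ\beta$ fixes each $[x]$, hence is the identity. The
equality
\[
(-x,0)+(1,0)=(1-x,0)+(0,\varepsilon(x))
\]
shows that the image of $\beta$ contains the $(0,\varepsilon(x))$ along with
the $(t,0)$. These elements generate the ring $E(\varepsilon)$, so $\beta$ is
surjective. Thus $\beta$ and $\gamma$ are inverse to each other, and $\sigma$
is bijective.

$(ii)$~Let $d:R\to\R\otimes_\Z\R_+^\times$ be the $\Q$-linear map with
$d([x])=x\otimes x$ for $x>0$. Since $xy\otimes xy=xy\otimes x+xy\otimes y$,
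one has $d(fg)=\theta(f)\,dg+\theta(g)\,df$. Hence $d$ induces an $\R$-linear
map on $I/I^2$, and $d(\pi_p)=p\otimes p$. These vectors are linearly
independent, because the primes freely generate an abelian subgroup of
$\R_+^\times$ and $\R$ is flat over $\Z$.
\end{proof}

\begin{rem}{\rm
When $h$ satisfies $(A)$ and $(C)$, one has
$-c(x,y)=(x+y)\,h\big(\frac{x}{x+y}\big)$ for $x+y\neq0$, which is the
cocycle of \cite{Ko}. The map $d$ is, up to sign, the infinitesimal Dehn
invariant of \cite{Ca1} (cf.\ \cite[\S3.1]{U}). Part $(ii)$ is
\cite[Theorem 4.2 $(iii)$]{CC}, where it is proved with the composites of $d$
and of group homomorphisms $\ell:\R_+^\times\to\R$. For $\ell=\log$ and
$0<x<1$, the composite sends $s(x)$ to the entropy
$-x\log x-(1-x)\log(1-x)$.}
\end{rem}

\section{The complex case}\label{seccomplex}

Section~\ref{secwitt} uses the product and the order of $\R_+^\times$, but
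never the ordinary sum of elements of $\trop$. Let $\Gamma$ be any totally
ordered abelian group. Put $H_\Gamma=-\Gamma\sqcup\{0\}\sqcup\Gamma$, with the
evident order, absolute value and product, and with the sum \eqref{hyper}.
Define $W$-models of $H_\Gamma$, and the maps $\rho_W$ and $\tau_W$, as before.

\begin{thm}
The universal $W$-model of $H_\Gamma$ is the field $W=\Frac(\Q[\Gamma])$ with
the maps $\rho_W$ and $\tau_W$, and $W/\rho_W^{-1}(1)\simeq H_\Gamma$.
\end{thm}

\begin{proof}
In Lemma~\ref{signs}, Theorem~\ref{thmwitt} and their proofs, read $\Gamma$
for $\R_+^\times$, and $H_\Gamma$ for $\R$ and $\trop$.
\end{proof}

When $\Gamma$ is the additive group $\C$, ordered lexicographically by real
and imaginary parts, $H_\Gamma$ is the hyperfield $\C^\flat$ of \cite{CC}, and
one obtains \cite[Theorem 7.9]{CC}.

\appendix

\section{Table of correspondences with the original proofs}\label{table}

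Each row gives a step, its proof in \cite{CC}, and what takes its place here.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|p{3.1cm}|p{5.9cm}|p{4.9cm}|}
\hline
\textbf{Step} & \textbf{In \cite{CC}} & \textbf{Here}\\
\hline
$W/G\simeq\trop$ &
Meromorphic functions, limits of odd roots, three cases, explicit lifts &
One case, without cancellation, and symmetry\\
\hline
Universality &
Characteristic zero, values of $\rho$ on $\Q$, dominant term &
Dominant term over $\Z$\\
\hline
Relations for $s$, and the cocycle identity &
Lemma 4.4 $(i)$, and a computation quoted from \cite{Ko} &
The two directions of Lemma~\ref{ring}\\
\hline
$\sigma$ is bijective &
Lemma 4.4 $(ii)$, duality, splitting of the cocycle, odd primitive,
Lemma 4.3 &
The inverse map $[x]\mapsto(x,0)$\\
\hline
\end{tabular}
\end{center}

\end{document}
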